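\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chig}{\chi_{\rm geo}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sJ}{\mathsf{J}}

\title{Source-independent Kerr EVPA as a mean null Frenet--Serret torsion integral on the photon ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We isolate a polarization angle on the photon ring that is fixed by geometry alone and survives propagation through magnetized plasma. For a stationary, axisymmetric and equatorially symmetric spacetime and plasma, we prove that the total Stokes image obeys an affine scaling law at the critical curve, with a Mueller matrix independent of the emissivity. The proof needs no separability. With Faraday rotation of any strength and unpolarized absorption, this matrix reflects the electric-vector position angle (EVPA) about an axis that is exactly linear in wavelength squared. The intercept is the mean of the null Frenet--Serret torsion integral along the critical ray. If the plasma is transparent, the EVPA on the critical curve is generically parallel or perpendicular to the axis. In Kerr the intercept is tilted from the ring normal $\phi$ by an angle $\eps$ with $\sin\eps=a\sin i\,\sin\phi/\sqrt{\Delta}$, where $\Delta$ is evaluated on the bound photon orbit. We prove that $|\eps|$ increases strictly with spin and with inclination wherever it is non-zero, and that its supremum is $60^\circ$. Its values at any two azimuths in $(0,\pi)$ determine both parameters. Three azimuths determine a Kerr--Newman charge as well.
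\end{abstract}

\section{Introduction}\label{sec:intro}

Gravity acts on linear polarization through parallel transport, and therefore acts in the same way at every wavelength. In Kerr spacetime the transport is solved by the Walker--Penrose constant \cite{WP,CPS}, or equivalently by a parallel frame built from the Killing--Yano tensor \cite{Marck}. Closed expressions for the rotation of the electric-vector position angle (EVPA) follow once frames are chosen at both ends of a ray \cite{FKP,Lusk}. An astronomer controls only one end. A measurement of the gravitational effect must therefore eliminate both the emitted polarization and the plasma along the path.

The photon ring offers a way to do so. Rays near the critical curve shadow a bound orbit many times and form subrings, each narrower than the last by a factor $e^{-\gamma}$ \cite{Johnson,GL1}. Polarized horizon-scale images now exist for M87$^\ast$ and Sgr~A$^\ast$ \cite{EHT21,EHT24}, although they do not resolve this structure. \"Okten \cite{Okten} proposed a spin--inclination template for such data: the Kerr-minus-Schwarzschild EVPA on the critical curve, written as a null Frenet--Serret (FS) torsion integral. That work found numerically a degree-scale amplitude that grows with spin and inclination, and proposed removing the plasma by regression in $\lambda^2$.

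The closest analytic result is due to Himwich et al.\ \cite{Himwich}. For a symmetric source without absorption or Faraday effects, they showed that the Walker--Penrose constant is conjugated from one high-order subring to the next. The sum of consecutive EVPAs is then universal, and it gives the spin when the inclination is known. Simulations display this conjugation and a related depolarization of the ring \cite{JR,PW}, with departures attributed partly to optical and Faraday depth \cite{PW}. Salehi and Broderick \cite{SB} recently went beyond Kerr for an observer on the axis. They showed that the vacuum rotation cancels over a full polar cycle, and extended this cancellation to circular non-separable metrics with a bound orbit of constant radius.

Three problems remain. First, the angle of Ref.~\cite{Okten} depends on a polarization direction assigned at the point where the integration stops. Second, when the emitting and rotating plasma are mixed, the EVPA is in general not linear in $\lambda^2$ \cite{Burn}. This is the situation of a ray that crosses the source repeatedly, and the derivations of Refs.~\cite{Himwich,SB} do not cover it. Third, these works do not prove that the polarization template is monotonic or that it separates spin from inclination.

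We solve these problems for symmetric, stationary sources. The invariant quantity is the \emph{mean} of the torsion integral over stopping points. It appears in a scaling law for the full Stokes image, Eq.~\eqref{eq:law}, which we prove with an error bound and with absorption, dichroism, Faraday rotation and conversion all present. The law uses neither a hidden symmetry nor a decomposition into subrings. In a plasma without conversion or linear dichroism it yields an angle that is exactly linear in $\lambda^2$. For Kerr we reduce the intercept to the elementary form \eqref{eq:template}, and we prove monotonicity, a sharp amplitude bound and unique inversion from two azimuths.

Spin and inclination are also encoded in the shape of the critical curve \cite{MPO}, and even in any segment of it \cite{Hioki}. The curve departs from a circle only at second order in the spin. The polarization tilt is of first order, and its inversion requires no knowledge of the mass, the distance or the position of the black hole on the sky.

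\section{Theory: null geodesics, symmetric FS frames, and transfer}\label{sec:theory}

\subsection{Kerr potentials and the screen}
We use geometric units with $M=1$, Boyer--Lindquist coordinates $(t,r,\theta,\varphi)$, spin $|a|<1$ and inclination $0<i\le\pi/2$. Put
\begin{equation}
s=a\sin i,\qquad c=a\cos i,\qquad \Delta=r^2-2r+a^2,\qquad \Sigma=r^2+c^2 .
\end{equation}
The horizon is at $r_+=1+\sqrt{1-a^2}$. In Mino time, a photon of unit energy with angular momentum $\xi$ and Carter constant $\eta$ obeys \cite{Carter}
\begin{align}
\dot r^2&=R(r)=(r^2+a^2-a\xi)^2-\Delta\mathcal K
 =r^4+(a^2-\xi^2-\eta)r^2+2\mathcal K r-a^2\eta,\label{eq:R}\\
\dot\theta^2\sin^2\theta&=\eta+(a^2-\xi^2-\eta)\cos^2\theta-a^2\cos^4\theta,\label{eq:theta}
\end{align}
where $\mathcal K=\eta+(\xi-a)^2$. A distant observer has screen axes $\hat\alpha$ along $\partial_\varphi$ and $\hat\beta$ along $-\partial_\theta$, with $\xi=-\alpha\sin i$ and $\beta=\dot\theta$ on arrival \cite{Bardeen}. In terms of the complex screen coordinate
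\begin{equation}\label{eq:zeta}
\zeta=\alpha+s+\ii\beta,\qquad\text{one has}\qquad
\mathcal K=|\zeta|^2,\qquad R=(\Sigma+s\operatorname{Re}\zeta)^2-\Delta|\zeta|^2 .
\end{equation}

\subsection{Null FS frame and polarized transfer}
The rest of this section applies to any smooth stationary, axisymmetric spacetime with an equatorial reflection isometry $\iota$ that commutes with both symmetries. A \emph{state} is an event together with a null momentum $k$ of unit energy, taken modulo time translations and rotations. We omit rays running along the axis. The states then form a four-dimensional manifold on which $\xi$ is conserved. Rays are parametrized by a variable $\ell$ that increases toward the past and is generated by a smooth $\iota$-invariant vector field, as reversed affine time is. A prime denotes $\dd/\dd\ell$.

Let $(e_1,e_2)$ be an oriented orthonormal frame of the polarization plane $k^\perp/k$. Its FS torsion \cite{Okten} is $\sigma=e_2\cdot\nabla_\ell e_1$. At a fixed observed wavelength $\lambda$, the invariant Stokes vector $S=(I,Q,U,V)$ satisfies \cite{Dexter}
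\begin{equation}\label{eq:transfer}
S'=\sK S-j,\qquad
\sK=\begin{pmatrix}
\kappa_I&\kappa_Q&\kappa_U&\kappa_V\\
\kappa_Q&\kappa_I&\rho_V&-\rho_U\\
\kappa_U&-\rho_V&\kappa_I&\rho_Q\\
\kappa_V&\rho_U&-\rho_Q&\kappa_I
\end{pmatrix},\qquad
\rho_V=2\sigma+2\lambda^2 f .
\end{equation}
Here $j$ is the emissivity, the $\kappa$'s describe absorption and dichroism, and $\rho_Q,\rho_U$ describe conversion. The Faraday rate $f$ is independent of $\lambda$, while the other plasma coefficients may depend on $\lambda$ in any way.

We assume that the plasma coefficients are smooth functions of the state and vanish outside a spatially compact part of the exterior. No light enters from outside. The plasma is passive,
\begin{equation}\label{eq:passive}
\kappa_I\ge\kappa_p\equiv(\kappa_Q^2+\kappa_U^2+\kappa_V^2)^{1/2}.
\end{equation}
The symmetric part of $\sK$ has its eigenvalues between $\kappa_I-\kappa_p$ and $\kappa_I+\kappa_p$. Hence homogeneous propagation toward the observer never increases the Euclidean norm of $S$.

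\subsection{Mirror symmetry and ring geometry}
We take the plasma to be invariant under $\iota$, with the magnetic field transforming as an axial vector. This is the parity of a dipolar or split-monopole field. Call a frame \emph{symmetric} if $\iota$ carries the line of $e_1$ to the line of $e_1$. Since $\iota$ reverses orientation, in such a frame
\begin{equation}\label{eq:mirror}
\sK\circ\iota=\sR\sK\sR,\qquad j\circ\iota=\sR j,\qquad S\circ\iota=\sR S,\qquad
\sR=\operatorname{diag}(1,1,-1,-1).
\end{equation}
Both $\sigma$ and $f$ are odd under $\iota$.

Fix a point of the critical curve, and let $d$ be a coordinate along a smooth screen curve that passes through it at $d=0$. We make three assumptions on the rays, all verified for Kerr in Section~\ref{sec:comp}.
\begin{itemize}
\item[(H1)] As $\ell\to\infty$ the critical ray $d=0$ tends to a periodic orbit $\Gamma$ of states, which $\iota$ shifts by half a period. At fixed $\xi$, the half-period return map followed by $\iota$ has multipliers $e^{\pm\gamma}$ with $\gamma>0$.
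\item[(H2)] The family of rays labelled by $d$ crosses transversally the hypersurface of states that tend to $\Gamma$ or to its continuation in $\xi$.
\item[(H3)] Each ray that departs from $\Gamma$ as $\ell$ increases has, together with all nearby rays, left the plasma permanently by some finite $\ell$.
\end{itemize}
We rescale $\ell$ so that half a period of $\Gamma$ equals $\gamma$. A symmetric frame exists near $\Gamma$: the quotient of a tubular neighbourhood by $\iota$ retracts to a circle, and a plane bundle over a circle has a nowhere vanishing section. Continue the frame along the critical ray so that it ends on $(\hat\alpha,\hat\beta)$.

On the critical ray let $X(\ell)=\int_{\rm obs}^{\ell}\sigma$ be the torsion integral and $F(\ell)=\int_{\rm obs}^{\ell}f$ the Faraday depth. Let $\sT(\ell)$ be the Mueller matrix that propagates light from $\ell$ to the screen. Let $\tau$ and $\tau_p$ be the integrals of $\kappa_I$ and $\kappa_p$ over half a period of $\Gamma$.

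\medskip\noindent\textbf{Scaling law.} \emph{Assume (H1)--(H3) and $2\tau_p<\gamma$. Then the limit}
\begin{equation}\label{eq:M}
\sM=\lim_{\ell\to\infty}\sT(\ell+\gamma)\,\sR\,\sT(\ell)^{-1}
\end{equation}
\emph{exists, and there is a constant vector $b$ such that the observed image satisfies}
\begin{equation}\label{eq:law}
S_{\rm obs}(e^{-\gamma}d)=b+\sM\,S_{\rm obs}(d)+\mathcal O\big(|d|\ln^3(1/|d|)\big)
\end{equation}
\emph{as $d\to0$ from either side.}
\medskip

The matrix $\sM$ does not involve $j$. Only the dichroic depth is restricted. The optical depth $\tau$ and the rotation and conversion depths are arbitrary, although the constant in the error depends on them.

\section{Computation}\label{sec:comp}

The computation is analytic. We first prove Eq.~\eqref{eq:law} by comparing the ray $d$ with the mirror image of the ray $e^{-\gamma}d$. We then specialize to Kerr.

\paragraph{Coordinates near the bound orbit.}
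We need the first step of a hyperbolic normal form (compare Ref.~\cite{Moser}), which we derive directly. Work on the quotient by $\iota$ near $\Gamma$, and let $\xi_0$ be the value of $\xi$ on $\Gamma$. The multipliers are positive, so the stable and unstable directions are orientable. The stable and unstable manifolds of a hyperbolic periodic orbit are smooth and depend smoothly on parameters \cite{HPS}. We may therefore choose coordinates $(u,v,\vartheta,\xi)$ in which they are $v=0$ and $u=0$, respectively. We let $\vartheta$ advance uniformly on $\Gamma$. Before taking the quotient, $\iota$ is $\vartheta\mapsto\vartheta+\pi$.

The functions $u'/u$, $v'/v$ and $\vartheta'$ are smooth, with means $-1$, $1$ and $\pi/\gamma$ on $\Gamma$. Let $G$ be one of them and $\bar G$ its mean. Integration around $\Gamma$ gives a function $H_0(\vartheta)$ such that $G_1=G-\bar G-H_0'$ vanishes on $\Gamma$. At $\xi=\xi_0$ define
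\begin{equation}
H_{\rm s}(u,\vartheta)=-\int_0^\infty G_1\,\dd\ell,\qquad
H_{\rm u}(v,\vartheta)=\int_{-\infty}^0 G_1\,\dd\ell,
\end{equation}
along the rays that pass through $(u,0,\vartheta)$ and $(0,v,\vartheta)$ at $\ell=0$. On these half-rays the transverse coordinate and its derivatives with respect to the starting point decay exponentially, while the derivatives of $\vartheta$ stay bounded. Both functions are therefore smooth, and both vanish on $\Gamma$.

With $H=H_0+H_{\rm s}+H_{\rm u}$, the smooth function $G-\bar G-H'$ vanishes wherever $uv=0$ and $\xi=\xi_0$. It is thus $\mathcal O(h)$, where $h=|uv|+|\xi-\xi_0|$. Replacing $u,v,\vartheta$ by $ue^{-H}$, $ve^{-H}$, $\vartheta-H$, each with its own $H$, gives coordinates in which
\begin{equation}\label{eq:normal}
u'=-u\,[1+\mathcal O(h)],\qquad v'=v\,[1+\mathcal O(h)],\qquad \vartheta'=\pi/\gamma+\mathcal O(h).
\end{equation}

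Set $\ell=0$ where each ray crosses a fixed section $u=u_0$ near $\Gamma$. There $\vartheta=\vartheta_0+\mathcal O(d)$ and $\xi=\xi_0+\mathcal O(d)$. By (H2), $v=v_1d+\mathcal O(d^2)$ with $v_1\ne0$. Fix a small $v_*>0$ and put $L=\ln(v_*/|v_1d|)$. Since $(uv)'=\mathcal O(h)\,uv$, a continuity argument gives $h=\mathcal O(|d|)$ for $0\le\ell\le L$. By Eq.~\eqref{eq:normal}, on this interval the ray $d$ stays within $\mathcal O(|d|L)$ of
\begin{equation}\label{eq:z}
z_d(\ell)=\big(u_0e^{-\ell},\;v_1d\,e^{\ell},\;\vartheta_0+\pi\ell/\gamma,\;\xi_0\big).
\end{equation}
Apply this to the ray $e^{-\gamma}d$ at parameter $\ell+\gamma$, and reflect by $\iota$. The resulting \emph{mirrored ray} stays within $\mathcal O(|d|L)$ of
\begin{equation}\label{eq:zt}
\tilde z_d(\ell)=\big(e^{-\gamma}u_0e^{-\ell},\;v_1d\,e^{\ell},\;\vartheta_0+\pi\ell/\gamma,\;\xi_0\big).
\end{equation}
The two curves differ only in their first coordinate. A tilde will mark quantities on the mirrored ray, and a subscript $0$ will mark coefficients at $d=0$, where Eqs.~\eqref{eq:z} and \eqref{eq:zt} are exact.

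\paragraph{The critical ray.}
We have $\tilde\sK_0-\sK_0=\mathcal O(e^{-\ell})$ and $\tilde j_0-j_0=\mathcal O(e^{-\ell})$. Let $\sO(\ell,\ell_1)$ and $\tilde\sO(\ell,\ell_1)$ be the propagators of $\sK_0$ and $\tilde\sK_0$ from $\ell_1$ to $\ell\le\ell_1$. The eigenvalue bounds after Eq.~\eqref{eq:passive} give
\begin{equation}
\|\tilde\sO\|\,\|\sO^{-1}\|\le\exp\int_\ell^{\ell_1}(\kappa_I-\tilde\kappa_I+\kappa_p+\tilde\kappa_p)
\le C e^{2\tau_p(\ell_1-\ell)/\gamma}.
\end{equation}
Because $2\tau_p<\gamma$, the limit
\begin{equation}\label{eq:N}
\sN(\ell)=\lim_{\ell_1\to\infty}\tilde\sO\,\sO^{-1}
=1+\int_\ell^\infty\tilde\sO(\ell,\ell_1)\,(\sK_0-\tilde\sK_0)(\ell_1)\,\sO(\ell,\ell_1)^{-1}\,\dd\ell_1
\end{equation}
exists, and $\sN-1=\mathcal O(e^{-\ell})$. Since $\|\tilde\sO\|\le1$, the vector $n(\ell)=\int_\ell^\infty\tilde\sO(\ell,\ell_1)(\tilde j_0-\sN j_0)(\ell_1)\,\dd\ell_1$ is also $\mathcal O(e^{-\ell})$. They satisfy
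\begin{equation}\label{eq:Nn}
\sN'=\tilde\sK_0\sN-\sN\sK_0,\qquad n'=\tilde\sK_0n-\tilde j_0+\sN j_0 .
\end{equation}

\paragraph{Near-critical rays.}
For $d\ne0$ put $E=\tilde S-\sN S-n$. Write $\delta\sK=\sK-\sK_0$, and likewise for the other coefficients. Equations~\eqref{eq:transfer} and \eqref{eq:Nn} give
\begin{equation}\label{eq:E}
E'=\tilde\sK E+(\delta\tilde\sK\,\sN-\sN\,\delta\sK)S+\delta\tilde\sK\,n-(\delta\tilde j-\sN\,\delta j).
\end{equation}
By Eqs.~\eqref{eq:z} and \eqref{eq:zt}, each $\delta$-quantity is $\mathcal O(|d|e^\ell+|d|L)$. Its product with $\sN-1$ or with $n$ is therefore $\mathcal O(|d|L)$. Up to $\mathcal O(|d|L)$, the differences $\delta\tilde\sK-\delta\sK$ and $\delta\tilde j-\delta j$ are mixed second differences of smooth functions in $u$ and $v$, and such differences are $\mathcal O(|uv|)=\mathcal O(|d|)$.

At $\ell=L$ the two states lie within $\mathcal O(|d|L)$ of a common point on the circles $u=0$, $|v|=v_*$, $\xi=\xi_0$. By (H3) the Stokes vector is a smooth function of the state near these circles. Hence $S(L)=\mathcal O(1)$ and $E(L)=\mathcal O(|d|L)$. Passivity gives $S=\mathcal O(L)$ on $[0,L]$, so Eq.~\eqref{eq:E} reads $E'=\tilde\sK E+\mathcal O(|d|L^2)$. Using passivity again,
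\begin{equation}\label{eq:E0}
\tilde S(0)=\sN(0)S(0)+n(0)+\mathcal O(|d|L^3).
\end{equation}

By Eq.~\eqref{eq:mirror}, $\sR\tilde S(0)$ is the Stokes vector of the ray $e^{-\gamma}d$ at $\ell=\gamma$. Transfer from $\ell=0$ or $\ell=\gamma$ to the screen is an invertible affine map that depends smoothly on $d$. Replacing these maps by their values at $d=0$ costs $\mathcal O(|d|L)$. Equation~\eqref{eq:E0} then becomes Eq.~\eqref{eq:law}, with $\sM=\sT(\gamma)\sR\,\sN(0)\sT(0)^{-1}$. Finally, $\tilde\sO(0,\ell_1)=\sR\,\sO(\gamma,\ell_1+\gamma)\sR$, so this matrix equals the limit \eqref{eq:M}. The scaling law is proved. On the last leg only smoothness was used, so an asymmetric foreground may be inserted there.

\paragraph{The Kerr critical curve.}
A screen point is critical when $R$ has a double root $r>r_+$. Then $\zeta\neq0$, since otherwise $R=\Sigma^2$. By Eq.~\eqref{eq:zeta}, the conditions $R=\partial_rR=0$ are equivalent to
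\begin{equation}\label{eq:double}
\Sigma+s\operatorname{Re}\zeta=\mu\Delta,\qquad|\zeta|^2=\mu^2\Delta,\qquad \mu\equiv\frac{2r}{r-1}.
\end{equation}
The screen gradient $(\partial_\alpha+\ii\partial_\beta)R$ at such a point is $-2\Delta(\zeta-\mu s)$. Thus $\zeta-\mu s$ points along the outward normal, in agreement with Ref.~\cite{GL1}. Its length follows from Eq.~\eqref{eq:double}:
\begin{equation}\label{eq:B}
|\zeta-\mu s|^2=\mu^2\Big(\frac{2\Sigma}{\mu}-\Delta+s^2\Big)=\mu^2B^2,\qquad
B\equiv\sqrt{r-c^2/r}.
\end{equation}
For $r>1$ we have $B^2>1-c^2>s^2$. We label the curve by the angle $\phi$ of its outward normal, measured from $\hat\alpha$, and call $\phi$ the azimuth. This is also the natural label in interferometry \cite{GL2}. Then
\begin{equation}\label{eq:curve}
\zeta=\mu\,(s+Be^{\ii\phi}),\qquad \Delta=|B+se^{\ii\phi}|^2 .
\end{equation}
Conversely, Eq.~\eqref{eq:curve} implies Eq.~\eqref{eq:double}, as one sees by expanding $|\zeta-\mu s|^2=\mu^2B^2$.

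The second equation of \eqref{eq:curve} reads $g(r)=s\cos\phi$, where
\begin{equation}\label{eq:g}
g=\frac{\Delta-s^2-B^2}{2B},\qquad
\frac{\dd g}{\dd r}=\frac{(r-1)(3r^4-6c^2r^2-c^4)}{4r^3B^3}.
\end{equation}
At the horizon $g=-(s^2+B^2)/2B<-|s|$, and $g\to\infty$ at large $r$. The derivative changes sign at most once, from negative to positive. Each $\phi$ therefore has exactly one root $r(\phi)>r_+$, and $\dd g/\dd r>0$ there.

\paragraph{Verification of (H1)--(H3).}
We exclude the two equatorial rays, which occur only for $i=\pi/2$ and $\beta=0$. Every other critical ray has $\eta>0$. Indeed, if $\eta\le0$ then Eq.~\eqref{eq:theta} forces $a^2-\xi^2-\eta\ge0$, and Eq.~\eqref{eq:R} gives $R>0$ for all $r>1$. The polar motion is thus a symmetric libration, which $\iota$ shifts by its Mino half-period $T$.

The cubic $\partial_rR$ is positive at $r=0$, so it has a negative root and at most two positive ones. The double root of $R$ cannot be the first positive one, because $R(r_+)\ge0$. It is therefore a non-degenerate minimum, and $R>0$ elsewhere outside the horizon. Linearizing $\ddot r=\frac12\partial_rR$ gives (H1), with $\gamma=T(\frac12\partial_r^2R)^{1/2}$. The minimum value of $R$ is a smooth constant of motion that vanishes on the hypersurface in (H2). Its screen gradient is $-2\Delta\mu Be^{\ii\phi}\ne0$, so (H2) holds for any screen curve transverse to the critical curve. By the same description of $R$, departing rays and their neighbours move monotonically to the horizon or to infinity, which is (H3).

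\paragraph{The Kerr torsion integral.}
The Killing--Yano tensor
\begin{equation}
Y=a\cos\theta\;\dd r\wedge(\dd t-a\sin^2\theta\,\dd\varphi)
+r\sin\theta\;\dd\theta\wedge\big[(r^2+a^2)\dd\varphi-a\,\dd t\big]
\end{equation}
gives a parallel unit vector $e_2=Y\cdot k/\sqrt{\mathcal K}$ orthogonal to $k$ \cite{Marck}. Since $Y$ changes sign under $\theta\mapsto\pi-\theta$, the frame it defines is symmetric. At the observer, modulo $k$, the orthonormal $(\theta,\varphi)$ components of $Y\cdot k$ are $\mp(\alpha+s,\beta)$. On the screen this is the vector $\pm\ii\zeta$. The frame has no torsion, and $e_1$ arrives along $\pm\zeta$. After it is rotated on the last leg to meet the screen axes,
\begin{equation}\label{eq:XKerr}
X(\ell)=\arg\zeta\pmod\pi\qquad(\ell\ge0).
\end{equation}

\section{Findings}\label{sec:results}

\paragraph{The mean torsion integral is invariant.}
Because $\sigma$ is odd under $\iota$, Eqs.~\eqref{eq:z} and \eqref{eq:zt} give $\sigma(\ell)+\sigma(\ell+\gamma)=\mathcal O(e^{-\ell})$ on the critical ray. The same holds for $f$. Hence the limits
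\begin{equation}\label{eq:means}
\chig=\lim_{\ell\to\infty}\frac{X(\ell)+X(\ell+\gamma)}2,\qquad
{\rm RM}=\lim_{\ell\to\infty}\frac{F(\ell)+F(\ell+\gamma)}2
\end{equation}
exist, and they equal the long-run averages of $X$ and $F$. Two symmetric frames differ by an angle that is odd under $\iota$ modulo $\pi$. So $\chig$ is independent of the frame modulo $\pi/2$, whereas the truncated integral $X(\ell)$ can be given any value by changing the frame at $\ell$.

It also follows that $X(\ell+2\gamma)-X(\ell)\to0$. Under (H1), the full-cycle cancellation of Ref.~\cite{SB} thus holds at any inclination, without circularity and without an orbit of constant radius.

\paragraph{The mirror axis is exactly linear in $\lambda^2$.}
Suppose that $\kappa_Q=\kappa_U=\rho_Q=\rho_U=0$, so that $P=Q+\ii U$ decouples from $I$ and $V$. Then $\sT(\ell)$ multiplies $P$ by $\exp[-\int_{\rm obs}^\ell\kappa_I+2\ii(X+\lambda^2F)]$, and $\sR$ conjugates $P$. For the observed $P$, Eqs.~\eqref{eq:M} and \eqref{eq:law} become
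\begin{equation}\label{eq:Plaw}
P(e^{-\gamma}d)=b_P+e^{-\tau}e^{4\ii\chi_*}\,\overline{P(d)}+\mathcal O\big(|d|\ln^3(1/|d|)\big),
\qquad \chi_*=\chig+{\rm RM}\,\lambda^2 .
\end{equation}
The linear part is an attenuation combined with reflection of the EVPA about $\chi_*$. No expansion in Faraday depth has been made, and the emitting and rotating plasma may be fully mixed.

Three samples of the total image isolate the axis. Put $d_n=e^{-n\gamma}d_0$ and $D_n=P(d_{n+1})-P(d_n)$. Then $D_{n+1}=e^{-\tau+4\ii\chi_*}\overline{D_n}+\mathcal O(n^3e^{-n\gamma})$. If $\tau<\gamma$, the sequence $e^{n\tau}|D_n|$ has summable increments and converges. Whenever its limit is non-zero,
\begin{equation}\label{eq:estimator}
\tfrac14\arg(D_nD_{n+1})=\chig+{\rm RM}\,\lambda^2+\mathcal O\big(n^3e^{-n(\gamma-\tau)}\big)\pmod{\pi/2}.
\end{equation}
This is an angle for which regression in $\lambda^2$ is justified.

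\paragraph{In a transparent plasma the EVPA on the critical curve is itself universal.}
In the setting of Eq.~\eqref{eq:Plaw}, write $e^{-2\ii\chi_*}b_P=q_1+\ii q_2$ and $e^{-2\ii\chi_*}P=P_1+\ii P_2$. Each step $d\mapsto e^{-\gamma}d$ acts as $P_1\mapsto q_1+e^{-\tau}P_1$ and $P_2\mapsto q_2-e^{-\tau}P_2$, with summable errors. For $\tau>0$ the iteration converges to $P_1=q_1/(1-e^{-\tau})$ and $P_2=q_2/(1+e^{-\tau})$. For $\tau=0$ it gives $P_1=(q_1/\gamma)\ln(1/|d|)+\mathcal O(1)$ and $P_2=\mathcal O(1)$. In both cases, if $q_1\ne0$, the observed EVPA $\chi=\frac12\arg P$ satisfies
\begin{equation}\label{eq:limit}
\lim_{d\to0}\tan2(\chi-\chi_*)=\frac{q_2}{q_1}\tanh\frac\tau2 .
\end{equation}
Without absorption, $\chi\to\chig+{\rm RM}\,\lambda^2$ modulo $\pi/2$.

The condition $q_1\neq0$ is then generic. Indeed, Eq.~\eqref{eq:z} shows that $P(d)$ differs by $\mathcal O(1)$ from the integral of $(j_Q+\ii j_U)e^{2\ii(X+\lambda^2F)}$ over $[0,L]$ on the critical ray. So $q_1/\gamma$ is the long-run average of $\operatorname{Re}[(j_Q+\ii j_U)e^{2\ii(X+\lambda^2F-\chi_*)}]$, which is a non-zero linear functional of the emissivity on $\Gamma$.

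\paragraph{Conversion and linear dichroism perturb the mirror only at second order.}
Multiply $\kappa_Q,\kappa_U,\rho_Q,\rho_U$ by a parameter $w\in[-1,1]$. Each $w$-derivative of the integrand in Eq.~\eqref{eq:N} adds at most a polynomial factor to its exponential bound, so $\sM(w)$ is smooth. The matrix $\sJ=\operatorname{diag}(-1,1,1,-1)$ commutes with $\sR$ and satisfies $\sJ\sK(w)\sJ=\sK(-w)$. Hence $\sJ\sM(w)\sJ=\sM(-w)$. The $(Q,U)$ block of $\sM$ is therefore even in $w$, and it equals the attenuated reflection in Eq.~\eqref{eq:Plaw} up to $\mathcal O(w^2)$. The blocks that couple it to $(I,V)$ are $\mathcal O(w)$, so all four Stokes parameters must be fitted to benefit from this cancellation.

\paragraph{The Kerr template.}
By Eq.~\eqref{eq:XKerr}, $\chig=\arg\zeta$. This is the axis found by Himwich et al.\ for vacuum propagation [Eq.~(38) of Ref.~\cite{Himwich}]. In Schwarzschild it is the normal direction $\phi$. By Eq.~\eqref{eq:curve}, the Kerr-minus-Schwarzschild difference at equal $\phi$ is $\chig-\phi=-\eps$, where
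\begin{equation}\label{eq:template}
\eps(\phi;a,i)=\arg\big(B+se^{\ii\phi}\big),\qquad
\sin\eps=\frac{a\sin i\,\sin\phi}{\sqrt{\Delta}},
\end{equation}
and $B,\Delta$ are evaluated at $r(\phi)$. Thus $|\eps|$ is the angle opposite the first side of a triangle with sides $|s|$, $B$ and $\sqrt\Delta$.

The symmetries can be read from Eqs.~\eqref{eq:curve} and \eqref{eq:template}:
\begin{equation}
\eps(-\phi;a)=-\eps(\phi;a),\qquad \eps(\phi+\pi;-a)=+\eps(\phi;a).
\end{equation}
The half-turn difference $\eps(\phi;a)-\eps(\phi+\pi;a)$ is therefore exactly twice the spin-odd part of $\eps$. The half-turn relation reported in Ref.~\cite{Okten} for the truncated integral has the opposite sign and does not hold for the invariant angle. At small spin, Eq.~\eqref{eq:g} gives $r=3+2s\cos\phi/\sqrt3+\mathcal O(a^2)$ and $B=\sqrt3+\frac13s\cos\phi+\mathcal O(a^2)$, so that
\begin{equation}\label{eq:small}
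\eps=\frac{s}{\sqrt3}\sin\phi-\frac{2s^2}{9}\sin2\phi+\mathcal O(a^3).
\end{equation}
From here on we take $a>0$ and $0<\phi<\pi$, so that $\eps>0$.

\paragraph{The tilt increases strictly with spin and with inclination.}
We prove this at each fixed $\phi$, which implies the same for the peak and RMS amplitudes. Use the increasing function $p=B/s>1$ in place of $r$, and put $\Phi(p)=\Delta/s^2$. Then
\begin{equation}\label{eq:pPhi}
\eps=\arg(p+e^{\ii\phi}),\qquad \Phi(p)=|p+e^{\ii\phi}|^2 .
\end{equation}
The two sides of the second equation differ by $2B(g-s\cos\phi)/s^2$, whose $p$-derivative is positive at the root. Raising $\Phi$ at fixed $p$ therefore lowers the root, and this raises $\eps$. It remains to show that $\Phi$ increases with $s$ at fixed $p$, when either $i$ or $a$ is held fixed.

At fixed $p$ and $i$, the relation $p^2s^2=r-c^2/r$ gives
\begin{equation}
s^2=\frac{r^2}{p^2r+\cot^2i},\qquad
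\Phi=1-p^2+(r-1)\Big(p^2+\frac{2\cot^2i}{r}\Big).
\end{equation}
Both have positive $r$-derivatives, which proves growth with spin. At fixed $p$ and $a$ the same relation gives
\begin{equation}
s^2=\frac{r^2-a^2}{p^2r-1},\qquad \Phi=(p^2r-1)\,\frac{\Delta}{r^2-a^2}.
\end{equation}
The $r$-derivatives of $s^2$ and of $\Delta/(r^2-a^2)$ have the signs of $p^2(r^2+a^2)-2r$ and $r^2-2a^2r+a^2$. Both expressions exceed $\Delta>0$, which proves growth with inclination.

\paragraph{The sharp bound is $60^\circ$.}
The law of cosines and Eq.~\eqref{eq:B} give
\begin{equation}\label{eq:cos}
\cos\eps=\frac{\Delta+B^2-s^2}{2B\sqrt\Delta}=\frac{(r-1)\Sigma}{2rB\sqrt\Delta}.
\end{equation}
By monotonicity the largest tilt at given spin is seen edge-on. There, with $y=r-1$, we have $4\cos^2\eps=(y+1)y^2/(y^2-1+a^2)$. This function diverges at the horizon and at infinity. It is stationary only at the positive root of $y^3=(1-a^2)(3y+2)$, where it equals $y^3/[2(1-a^2)]$. That root is $y=(1-a^2)^{1/3}[(1+a)^{1/3}+(1-a)^{1/3}]$. Hence
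\begin{equation}\label{eq:max}
\max_{\phi,\,i}\eps=\arccos\left[\Big(\frac{(1+a)^{1/3}+(1-a)^{1/3}}{2}\Big)^{3/2}\right].
\end{equation}
The cosine here is less than one, so the three lengths form a triangle and the minimizing radius does occur on the ring. The right side increases to $60^\circ$ as $a\to1$, and is about $38^\circ$ at $a=0.9$.

A single azimuth already brackets $a\sin i$. At $\phi=\pi/2$ we have $\tan\eps=s/B$ and $g=0$, so $c^2=r^2(3-r)/(r+1)$ and $B^2=2r(r-1)/(r+1)$. The condition $0\le c^2<1$ gives $1+\sqrt2<r\le3$, hence $2<B^2\le3$ and
\begin{equation}\label{eq:bracket}
\sqrt2\,\tan\eps(\pi/2)<a\sin i\le\sqrt3\,\tan\eps(\pi/2).
\end{equation}
For $a=0.9$ and the inclination $i=17^\circ$ usually adopted for M87$^\ast$, this places $\eps(\pi/2)$ between $8.6^\circ$ and $10.6^\circ$.

\paragraph{Two azimuths determine spin and inclination.}
We show that templates with different $(a,i)\in(0,1)\times(0,\pi/2]$ agree at no more than one $\phi\in(0,\pi)$. By Eq.~\eqref{eq:pPhi}, a measured pair $(\phi,\eps)$ fixes the point
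\begin{equation}
p=\frac{\sin(\phi-\eps)}{\sin\eps},\qquad \Phi=\frac{\sin^2\phi}{\sin^2\eps}
\end{equation}
on the graph of $\Phi(p)$. Different azimuths give different points, since $2p\cos\phi=\Phi-1-p^2$. Each graph is defined over a half-line, and it suffices to show that two of them meet at most once.

Put $x=c^2/r^2\in[0,1)$ and $\nu=(\Phi-1+p^2)/p^2$. The definitions give
\begin{equation}
r=1+\nu\,\frac{1-x}{1+x},\qquad s^2=\frac{r(1-x)}{p^2},\qquad
\frac{\dd\Phi}{\dd(p^2)}=\frac{2(r-1)}{1+x}=2\nu\,\frac{1-x}{(1+x)^2}.
\end{equation}
At a given point $(p,\Phi)$, all three quantities decrease strictly with $x$. Two graphs through that point with equal $s$ therefore have equal $x$, $r$ and $c$, and so equal $(a,i)$. If the values of $s$ differ, the graph with larger $s$ is strictly steeper at every common point. A function on an interval whose derivative is positive at each of its zeros has at most one zero. This proves the claim.

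One value cannot fix two parameters, so two is the minimum. Since $\eps(\phi+\pi)=-\eps(\pi-\phi)$, the two points of the ring with opposite normals suffice whenever $\phi$ is not a multiple of $\pi/2$. We have assumed that the projected spin direction is known. If $\eps$ is measured around the whole ring, its two zeros and its sign supply that direction.

\paragraph{A third azimuth determines a charge.}
For a Kerr--Newman black hole with $a^2+\mathcal Q^2<1$, replace $\Delta$ by $\Delta+\mathcal Q^2$. Then $R$ gains the constant $-\mathcal Q^2\mathcal K$, and $Y$ keeps its form. The verification of (H1)--(H3) is unchanged, and Eqs.~\eqref{eq:curve} and \eqref{eq:template} hold with $B^2=r-c^2/r-\mathcal Q^2>s^2$. Define
\begin{equation}
W=\Phi-1+p^2=\frac{r(r-1)(1+x)}{s^2},\qquad m=\frac{r-1}{1+x},\qquad\text{so that}\qquad
\frac{\dd(p^2)}{\dd W}=\frac1{1+2m}.
\end{equation}
As functions of $r$, neither $W$ nor $m$ involves $\mathcal Q$, and $W$ is increasing.

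Suppose that two templates agree at three azimuths in $(0,\pi)$. Their graphs $p^2(W)$ then meet three times, so by Rolle's theorem their graphs $m(W)$ meet twice. At a given point $(W,m)$,
\begin{equation}
r=1+m(1+x),\qquad s^2=\frac{m(1+x)^2r}{W},\qquad
\frac{\dd\ln m}{\dd\ln W}=\frac{1+m(1+3x)}{1+2m}
\end{equation}
all increase strictly with $x$. The crossing argument above forces $s$ and $c$ to agree. Any common point of the graphs $p^2(W)$ then forces $\mathcal Q^2$ to agree. Three azimuths thus determine $(a,i,\mathcal Q^2)$.

\section{Conclusions}

The mean of the null FS torsion integral along a critical ray is a source-independent polarization angle. It enters the image through the scaling law \eqref{eq:law}, which rests on equatorial symmetry and on the instability of the bound orbit. The law extends the subring conjugation of Ref.~\cite{Himwich} to full polarized transfer and to spacetimes with no Walker--Penrose constant. Internal Faraday rotation preserves the conjugation and turns its axis by exactly ${\rm RM}\,\lambda^2$.

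In Kerr the angle supplies the geometry-only, two-parameter template sought in Ref.~\cite{Okten}. It is given by Eq.~\eqref{eq:template} at every subextremal spin and every inclination $0<i\le\pi/2$. It grows strictly with both parameters, it has the sharp maximum \eqref{eq:max}, and two of its values determine $(a,i)$. Observers at $i$ and $\pi-i$ see the same template.

These results have definite limits. The scaling law is asymptotic at the critical curve, and using it requires resolution well beyond present images. We have not evaluated the constant in its error term, and the convergence in Eq.~\eqref{eq:limit} is only logarithmic when $\tau=0$. The plasma must be smooth, stationary and symmetric. A magnetic field of quadrupolar parity is excluded. A turbulent flow is not covered merely because its mean is symmetric, since averaging does not commute with Faraday rotation. Finally, uniqueness does not imply good conditioning. By Eq.~\eqref{eq:small}, spin and inclination separate only at high order when $a$ is small, although Eq.~\eqref{eq:bracket} always constrains $a\sin i$.

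Two extensions would bring the result closer to data. One is a version of Eq.~\eqref{eq:law} for random media that are symmetric only in distribution. The other is its counterpart for long-baseline visibilities, together with the size of the corrections at the first two subrings.

\end{document}
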